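# Residual coordinates for regularized M-estimators with application to a short proof of adaptive tuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short, self-contained proof of the adaptive tuning theorem of Bellec and Shen (2022) for M-estimators with gradient-Lipschitz loss, strongly convex penalty and Gaussian design. The proof takes the residual, rather than the response, as the independent variable. The optimality conditions then give the response in closed form, with three consequences. (i) The derivatives of the estimator follow from the ordinary chain rule, even for non-smooth penalties. (ii) The residual and the design have an explicit joint density. One application of a Stein inequality under this density gives $\mathrm{df}=\operatorname{tr}[\Sigma\hat A]\operatorname{tr}[V]+O_P(1)$, where the original error was $O_P(\sqrt n)$. (iii) Two more applications of the same inequality show that the tuning criterion tracks the out-of-sample error. The argument needs no $\chi^2$-type inequality, random normalization or coarea formula.

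**Keywords:** M-estimator, adaptive tuning, degrees of freedom, change of variables, Stein's formula.

## 1. Introduction

Consider the linear model $y=X\beta^*+\varepsilon$, where $X\in\mathbb R^{n\times p}$ has Gaussian rows $x_1,\dots,x_n$ with covariance $\Sigma$. For a convex loss $\rho$ with derivative $\psi$ and a convex penalty $g$, let
$$
\hat\beta=\operatorname*{argmin}_{b\in\mathbb R^p}\ \frac1n\sum_{i=1}^n\rho(y_i-x_i^\top b)+g(b),\qquad r=y-X\hat\beta. \tag{1.1}
$$
Bellec and Shen (2022), cited below as [BS], proposed to choose $(\rho,g)$ by minimizing
$$
\mathrm{Crit}=\Big\|r+\frac{\mathrm{df}}{\operatorname{tr}V}\,\psi(r)\Big\|^2,\qquad
\mathrm{df}=\operatorname{tr}\Big[X\frac{\partial\hat\beta}{\partial y}\Big],\qquad
V=\operatorname{diag}\{\psi'(r)\}\Big(I_n-X\frac{\partial\hat\beta}{\partial y}\Big), \tag{1.2}
$$
where $\psi$ and $\psi'$ act componentwise. Their main theorem [BS, Theorem 11] says that this choice asymptotically minimizes the out-of-sample error $\|\Sigma^{1/2}(\hat\beta-\beta^*)\|^2$. The criterion uses neither $\Sigma$ nor the law of the noise.

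Our proof starts from the following observation. The residual is an implicit function of the response, but the response is an explicit function of the residual. With $g^*$ the convex conjugate of $g$,
$$
y=r+X\,\nabla g^*\big(X^\top\psi(r)/n\big). \tag{1.3}
$$
We therefore use $(r,X)$ as coordinates on the sample space.

### 1.1 Contributions

1. We prove the tuning theorem under its original assumptions (Theorem 7). If the noise has $1+q$ moments, we allow $o(n^{2q/(1+q)})$ candidates instead of $o(n^{q/(1+q)})$.
2. From (1.3) we obtain the derivative formulae of [BS], a closed form for their matrix $\hat A$ (Theorem 1), and the joint density of the residual and the design (Proposition 2).
3. We prove the trace identity $\mathrm{df}\approx\operatorname{tr}[\Sigma\hat A]\operatorname{tr}V$ directly, with an error smaller by a factor $\sqrt n$ (Theorem 6). The out-of-sample approximation (Theorem 5) is deduced from it.

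We also prove the residual approximation of [BS], with rate $n^{-1/2}$ in place of $n^{-1/4}$ (Theorem 4). It is not needed for the other results. We do not treat the extensions in [BS] to an intercept or to penalties that are not strongly convex.

The two assumptions are those of [BS].

**Assumption 1.1.** There are constants $\gamma,\mu>0$ such that $p/n\le\gamma$ and $b\mapsto g(b)-\frac\mu2b^\top\Sigma b$ is a finite convex function. The loss $\rho$ is convex and differentiable, $0$ is its only minimizer, and $\psi=\rho'$ is 1-Lipschitz. The rows of $X$ are iid $N(0,\Sigma)$ with $\Sigma$ invertible. The noise $\varepsilon$ is independent of $X$ and has a continuous distribution.

"Continuous" means that $\varepsilon$ has a density $\pi$ on $\mathbb R^n$. This is also the meaning needed in [BS], where the derivatives in (1.2) are defined for Lebesgue-almost every $(y,X)$. Nothing else is assumed about $\pi$.

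**Assumption 1.2.** The penalty attains its minimum at $0$. For a constant $M$, we have $|\psi|\le M$ and $\|\Sigma^{1/2}\beta^*\|^2\le M$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean or Frobenius norm and inner product, and $\|\cdot\|_{op}$ for the operator norm. The constants $C$ and those hidden in $O_P$ depend only on $(\gamma,\mu)$. In Theorem 7 and its proof they may also depend on $(M,q)$.

### 1.2 Related works

The proof in [BS] goes through six approximate identities, and the trace identity comes from a cancellation among five of them. Two of the six rest on a $\chi^2$-type inequality (Bellec, 2020, Theorem 7.1), and the other four on a second-order Stein inequality. Both tools are first adapted to vectors divided by a random norm. Bellec (2022) extends the approach by Stein formulae to single-index models.

We keep the monotonicity argument of [BS] (Lemma 3) and three of its elementary contractions, which appear in (A.4). The two $\chi^2$ identities, the identity for $\|\Sigma^{-1/2}X^\top\psi(r)\|^2$, the five-term cancellation and the normalization are no longer needed.

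The closest work in method is Bellec (2025, 2026), on approximate leave-one-out cross-validation. Those papers condition on an affine set of designs on which the fit is constant. They identify the conditional law as a Gaussian tilted by a determinant and apply a weighted second-order Stein inequality. Our proof of Theorem 6 uses this scheme, and the credit for it belongs there.

What we simplify is the derivation of the conditional law. In those papers it comes from the coarea formula, with degenerate fibers treated separately. Bellec (2026) also expresses $\hat A$ through $\nabla g^*$. Since $\nabla g^*$ may not be differentiable at the observed subgradient, that paper selects a maximal subspace of differentiability and adds a finite-rank comparison. In the coordinates (1.3), differentiability holds almost surely and the conditional law follows from Fubini's theorem, with no separate cases.

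The scope also differs. Bellec (2026) covers single-index models and noise without a density, which we do not. Its main theorem assumes bounded $\psi$ and compares criteria with leave-one-out cross-validation, so a further consistency result is needed to reach the out-of-sample error. Its row-by-row bounds give the trace identity with error $O_P(\sqrt n)$ by Cauchy–Schwarz. We know of no earlier $O_P(1)$ bound for general $(\rho,g)$.

Inverting optimality conditions to compute a density is familiar from estimator augmentation (Zhou and Min, 2016) and selective inference (Tian Harris et al., 2016). Hessian determinants play a similar role in the Kac–Rice analysis of Asgari et al. (2025). A two-sided comparison akin to (2.7) below appears in Lin et al. (2026, Lemma 3.1).

## 2. Derivatives and density in residual coordinates

We whiten and center the problem by setting
$$
G=X\Sigma^{-1/2},\qquad h=\Sigma^{1/2}(\hat\beta-\beta^*),\qquad f(u)=n\,g(\beta^*+\Sigma^{-1/2}u),\qquad \kappa=1+\frac{\|G\|_{op}}{\sqrt n}.
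$$
The matrix $G$ has iid $N(0,1)$ entries, and we denote its rows by $G_i$. The function $f$ is $n\mu$-strongly convex, and $h$ minimizes $\sum_i\rho(\varepsilon_i-G_i^\top u)+f(u)$. The out-of-sample error is $\|h\|^2$. Written without an argument, $\psi$ is the vector $\psi(r)$.

Let $S=\nabla f^*$. This map is $(n\mu)^{-1}$-Lipschitz, and $w\in\partial f(u)$ if and only if $u=S(w)$. The optimality condition $G^\top\psi\in\partial f(h)$ therefore reads
$$
h=S\big(G^\top\psi(r)\big),\qquad \varepsilon=r+Gh. \tag{2.1}
$$
Put $D=\operatorname{diag}\{\psi'(r)\}$ and $B=\nabla S(G^\top\psi)$, where a derivative that does not exist is replaced by zero.

**Theorem 1.** *Suppose Assumption 1.1 holds. For almost every $(\varepsilon,G)$, the derivatives defining $D$ and $B$ exist, and $(h,\psi)$ is differentiable in $(\varepsilon,G)$ with*
$$
dh=A\,dG^\top\psi+W^\top(d\varepsilon-dG\,h),\qquad
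d\psi=-W\,dG^\top\psi+V(d\varepsilon-dG\,h). \tag{2.2}
$$
*Here $A=(I_p+BG^\top DG)^{-1}B$ and $W=DGA$. The quantities in (1.2) are $\mathrm{df}=\langle G,W\rangle$ and $V=D-DGAG^\top D$. The matrices $A$ and $V$ are symmetric, and*
$$
0\preceq A\preceq\frac{I_p}{n\mu},\qquad \|W\|_{op}\le\frac1{\sqrt{n\mu}},\qquad
\frac{D}{1+\kappa^2/\mu}\preceq V\preceq I_n,\qquad 0\le\mathrm{df}\le n. \tag{2.3}
$$

Set $\hat A=\Sigma^{-1/2}A\Sigma^{-1/2}$. Since $d\varepsilon-dG\,h=dy-dX\,\hat\beta$, the first formula in (2.2) becomes
$$
d\hat\beta=\hat A\big[dX^\top\psi+X^\top D\,(dy-dX\,\hat\beta)\big]. \tag{2.4}
$$
Together with (2.3), this is [BS, Theorem 1]. As $\psi\neq0$ almost everywhere, (2.4) determines $\hat A$, so it is the same matrix as in [BS]. From now on we write
$$
a=\operatorname{tr}A=\operatorname{tr}[\Sigma\hat A]\in[0,\gamma/\mu].
$$

**Proposition 2.** *Under Assumption 1.1, the pair $(r,G)$ has a density proportional to*
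$$
\pi(r+Gh)\;J\;e^{-\|G\|^2/2},\qquad\text{where } h=S(G^\top\psi(r))\text{ and } J=\det(I_p+BG^\top DG)\ge1. \tag{2.5}
$$

The last ingredient is a stability bound for $z(\varepsilon,G)=(h,\psi/\sqrt n)\in\mathbb R^{p+n}$.

**Lemma 3.** *Under Assumption 1.1, for all $z=z(\varepsilon,G)$ and $\tilde z=z(\tilde\varepsilon,\tilde G)$,*
$$
\min(\mu,1)\sqrt n\,\|z-\tilde z\|\le\|\varepsilon-\tilde\varepsilon\|+\|G-\tilde G\|_{op}\|\tilde z\|. \tag{2.6}
$$

In particular, $z$ is locally Lipschitz. Let $R=\|z(\varepsilon,G)\|$ and $R_0=\|z(\varepsilon,0)\|$. Applying (2.6) to the designs $G$ and $0$, in both orders, gives
$$
R\le C\kappa R_0,\qquad R_0\le C\kappa R. \tag{2.7}
$$
Since $R_0$ depends on $\varepsilon$ only, we never have to differentiate a normalizing factor.

## 3. Approximate law of one residual

A single residual, corrected by $a\psi(r_i)$, behaves like the noise plus an independent Gaussian term.

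**Theorem 4.** *Suppose Assumption 1.1 holds. For each $i$ there is a variable $Z_i\sim N(0,1)$, independent of $\varepsilon$, such that*
$$
r_i+a\,\psi(r_i)=\varepsilon_i+\|h\|Z_i+\theta_i\big(|\psi(\varepsilon_i)|+\|h\|\big),\qquad \theta_i=O_P(n^{-1/2}).
$$

The right-hand side equals $\tilde\varepsilon_i+\|h\|\tilde Z_i$, with $\tilde\varepsilon_i=\varepsilon_i+\theta_i|\psi(\varepsilon_i)|$ and $\tilde Z_i=Z_i+\theta_i$. If $\varepsilon_i$ has a fixed law, then $(\tilde\varepsilon_i,\tilde Z_i)$ converges in distribution to the product of that law and $N(0,1)$. Under Assumption 1.2 we have $z(\varepsilon,0)=(-\Sigma^{1/2}\beta^*,\psi(\varepsilon)/\sqrt n)$, so
$$
R_0^2\le M+M^2, \tag{3.1}
$$
and $|\psi(\varepsilon_i)|+\|h\|$ is bounded in probability by (2.7). This recovers every assertion of [BS, Theorem 4].

## 4. Estimating the out-of-sample error when $\Sigma$ is available

The next result controls the squared norm of the corrected residual vector. Define
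$$
\xi=\|r+a\psi\|^2-\|\varepsilon\|^2-n\|h\|^2 .
$$

**Theorem 5.** *Under Assumption 1.1, almost surely*
$$
\mathbb E[\xi^2\mid\varepsilon]\le C\big(nR_0^4+R_0^2\|\varepsilon\|^2\big). \tag{4.1}
$$
*Consequently, with $R^2=\|h\|^2+\|\psi\|^2/n$ as above,*
$$
\|h\|^2+\frac{\|\varepsilon\|^2}n=\frac{\|r+a\psi\|^2}n+O_P(n^{-1/2})\Big(R^2+R\,\frac{\|\varepsilon\|}{\sqrt n}\Big). \tag{4.2}
$$

Equation (4.2) is [BS, Theorem 6]. Since $\|\psi\|\le\|r\|\le\|\varepsilon\|+\kappa\sqrt n\|h\|$, the last factor is at most $C\kappa^2$ times the left-hand side. The approximation therefore also has relative error $O_P(n^{-1/2})$.

## 5. The trace identity and tuning when $\Sigma$ is unknown

The criterion (1.2) replaces the weight $a$, which involves $\Sigma$, by $\mathrm{df}/\operatorname{tr}V$. The cost of this replacement is governed by
$$
\Delta=\mathrm{df}-a\operatorname{tr}V .
$$

**Theorem 6.** *Under Assumption 1.1, $\mathbb E[\Delta^2\mid\varepsilon]\le C$ almost surely.*

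This improves the bound $\mathbb E|\Delta|\le C\sqrt n$ of [BS, Theorem 9].

The idea is as follows. If $B$ and $D$ were deterministic, $A$ would be the resolvent of a weighted ridge regression. The field $G\mapsto W$ would have divergence close to $a\operatorname{tr}V$, and Stein's formula would match this divergence with $\langle G,W\rangle=\mathrm{df}$. In fact $B$ and $D$ depend on $G$, discontinuously for pairs such as the Huber loss with the Elastic-Net. However, they are functions of $(r,G^\top\psi)$, and the density (2.5) lets us integrate by parts while holding these fixed.

We now state the main theorem. A subscript $k$ refers to the $k$-th candidate.

**Theorem 7.** *Let $(\rho_k,g_k)$, $k=1,\dots,K$, satisfy Assumptions 1.1 and 1.2 with common constants. Suppose that $\mathbb E|\varepsilon_i|^{1+q}\le M$ for all $i$ and a constant $q\in(0,1)$, and that $K=o(n^{2q/(1+q)})$. Let $\eta>0$ be a constant, or any deterministic sequence with $\liminf\sqrt n\,\eta>0$. Define*
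$$
\mathcal K=\Big\{k:\ \frac1n\sum_{i=1}^n\psi_k'(r_{ki})\ge\eta\Big\},\qquad
\hat k\in\operatorname*{argmin}_{k\in\mathcal K}\mathrm{Crit}_k .
$$
*Then, with a maximum over the empty set read as zero,*
$$
\max_{k\in\mathcal K}\Big|\frac{\mathrm{Crit}_k-\|\varepsilon\|^2}n-\|\Sigma^{1/2}(\hat\beta_k-\beta^*)\|^2\Big|\xrightarrow{\ \mathbb P\ }0. \tag{5.1}
$$
*In particular, for every constant $\tilde\eta>0$,*
$$
\mathbb P\Big(\mathcal K\ne\emptyset,\ \ \|\Sigma^{1/2}(\hat\beta_{\hat k}-\beta^*)\|>\min_{k\in\mathcal K}\|\Sigma^{1/2}(\hat\beta_k-\beta^*)\|+\tilde\eta\Big)\to0. \tag{5.2}
$$

Taking $\eta$ constant and $K=o(n^{q/(1+q)})$ gives [BS, Theorem 11].

## Appendix A. Proofs of the statistical results

**Organization.** This appendix proves Theorems 6, 5 and 7, in that order, and then Theorem 4. Appendix B proves Lemma 8 below. Appendix C proves the results of Section 2 and does not depend on the other two appendices.

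**Standard facts.** We use the following textbook results without proof.

- The conjugate of a finite $m$-strongly convex function is differentiable. Its gradient is $1/m$-Lipschitz and inverts the subdifferential (Rockafellar and Wets, 1998, Propositions 11.3 and 12.60).
- Locally Lipschitz maps are differentiable almost everywhere (Rademacher's theorem). A locally Lipschitz bijection $\Phi$ of $\mathbb R^d$ sends null sets to null sets, and $\int\chi=\int(\chi\circ\Phi)\,|\det\nabla\Phi|$ for every Borel $\chi\ge0$ (Evans and Gariepy, 1992, Chapters 2–3).
- For $t>0$, $\mathbb P(\|G\|_{op}>\sqrt n+\sqrt p+t)\le e^{-t^2/2}$ (Davidson and Szarek, 2001, Theorem II.13). Hence every moment of $\kappa$ is bounded in terms of $\gamma$.

The probabilistic tool is the second-order Stein inequality. See Bellec and Zhang (2021) for the Gaussian case and Bellec (2025) for its use with a weight.

**Lemma 8.** *Let $x$ be a random element of a Euclidean space $\mathcal E$, with finite moments of all orders and density proportional to $e^{-U}$. Suppose $U$ is $C^2$ and $\|\nabla^2U\|_{op}\le L$. Let $F:\mathcal E\to\mathcal E$ be locally Lipschitz, with $F$ and $\nabla F$ of polynomial growth. Then $\delta F=\langle\nabla U,F\rangle-\operatorname{div}F$ satisfies*
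$$
\mathbb E(\delta F)^2\le L\,\mathbb E\|F\|^2+\mathbb E\|\nabla F\|^2 .
$$

### A.1 Proof of Theorem 6

*Step 1: the conditional law.* Let $Q$ and $P$ be the orthogonal projections onto $\psi^\perp\subset\mathbb R^n$ and $h^\perp\subset\mathbb R^p$. Then $I-Q$ and $I-P$ have rank at most one. Split $G$ orthogonally as
$$
G=(I-Q)G+QG(I-P)+x,\qquad x=QGP. \tag{A.1}
$$
Condition successively on:

1. $r$, which fixes $\psi$, $D$ and $Q$;
2. $(I-Q)G$, which fixes $G^\top\psi$, and hence $h=S(G^\top\psi)$, $B$ and $P$;
3. $QG(I-P)$, which fixes $Gh$, and hence $\varepsilon=r+Gh$.

Let $\mathcal F$ be the resulting $\sigma$-field. In items 2 and 3 we condition on the image of $G$ under a linear projection that the earlier items have already fixed. Fubini's theorem applied to (2.5) therefore gives the conditional law of $x$.

The factor $\pi(r+Gh)$ is now constant. So, given $\mathcal F$, the matrix $x$ has density proportional to $e^{-U}$ on $\mathcal E=\{QYP:Y\in\mathbb R^{n\times p}\}$, where
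$$
U=\|x\|^2/2-\log J
$$
and $B,D$ are held fixed. As $J\ge1$ is a polynomial in $x$, the function $U$ is smooth and all moments are finite.

*Step 2: integration by parts.* For fixed $B$ and $D$, the bounds (2.3) hold for every $G$ (see (C.1)), and $dA=-A(dG^\top DG+G^\top D\,dG)A$. The derivative of a log-determinant and the product rule give
$$
d\log J=2\langle W,dG\rangle,\qquad dW=V\,dG\,A-W\,dG^\top W. \tag{A.2}
$$
Take the field $F=QWP$ on $\mathcal E$, so that $\nabla U=x-2F$. By (2.3) and (A.2),
$$
\|F\|^2\le\frac\gamma\mu,\qquad \|\nabla F\|_{op}\le\frac2{n\mu},\qquad
\|\nabla F\|^2\le np\,\|\nabla F\|_{op}^2\le\frac{4\gamma}{\mu^2},\qquad \|\nabla^2U\|_{op}\le1+\frac4\mu .
$$
Lemma 8 gives $\mathbb E[(\delta F)^2\mid\mathcal F]\le C$.

To compute $\delta F$, let $(s_k)$ and $(t_l)$ be orthonormal bases of the ranges of $Q$ and $P$. The matrices $s_kt_l^\top$ form an orthonormal basis of $\mathcal E$. By (A.2),
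$$
\operatorname{div}F=\sum_{k,l}\Big[(s_k^\top Vs_k)(t_l^\top At_l)-(s_k^\top Wt_l)^2\Big]=\operatorname{tr}[QV]\operatorname{tr}[PA]-\|F\|^2 .
$$
Hence
$$
\delta F=\langle x,W\rangle-\operatorname{tr}[QV]\operatorname{tr}[PA]-\|F\|^2. \tag{A.3}
$$

*Step 3: removing the projections.* The first two terms in (A.1) have rank at most one, so
$$
|\mathrm{df}-\langle x,W\rangle|=|\langle G-x,W\rangle|\le2\|G\|_{op}\|W\|_{op}\le C\kappa .
$$
By (2.3), $0\le\operatorname{tr}V-\operatorname{tr}[QV]\le1$ and $0\le a-\operatorname{tr}[PA]\le1/(n\mu)$. The product of traces in (A.3) is thus within $(\gamma+1)/\mu$ of $a\operatorname{tr}V$. Therefore $|\Delta-\delta F|\le C\kappa$. Since $\varepsilon$ is $\mathcal F$-measurable and independent of $\kappa$, we obtain $\mathbb E[\Delta^2\mid\varepsilon]\le C$. ∎

### A.2 Proof of Theorem 5

Condition on $\varepsilon$. For almost every value of $\varepsilon$, (2.2) holds for almost every $G$. Writing $\partial_{ij}=\partial/\partial G_{ij}$, we have
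$$
\partial_{ij}h=Ae_j\psi_i-W^\top e_ih_j,\qquad \partial_{ij}\psi=-We_j\psi_i-Ve_ih_j .
$$
Let $b=Gh-2\varepsilon$, so that $\partial_{ij}b=e_ih_j+G\,\partial_{ij}h$. Summing over indices gives
$$
\begin{aligned}
\sum_j\partial_{ij}h_j&=a\psi_i-(Wh)_i,\\
\sum_{i,j}h_j\,\partial_{ij}\psi_i&=-\psi^\top Wh-\|h\|^2\operatorname{tr}V,\\
\sum_{i,j}h_j\,\partial_{ij}b_i&=(n-\mathrm{df})\|h\|^2+\psi^\top GAh .
\end{aligned} \tag{A.4}
$$
We use Lemma 8 on $\mathbb R^{n\times p}$, with $U=\|G\|^2/2$, for the two fields $bh^\top$ and $\psi h^\top$. With $u=Gh-a\psi$, (A.4) gives
$$
\begin{aligned}
\delta(bh^\top)&=b^\top(u+Wh)-(n-\mathrm{df})\|h\|^2-\psi^\top GAh,\\
\delta(\psi h^\top)&=\psi^\top(u+2Wh)+\|h\|^2\operatorname{tr}V .
\end{aligned}
$$
Since $r+a\psi=\varepsilon-u$, we have $(b-a\psi)^\top u=(u-2\varepsilon)^\top u=\|r+a\psi\|^2-\|\varepsilon\|^2$. This yields the exact identity
$$
\xi=\delta(bh^\top)-a\,\delta(\psi h^\top)-\Delta\|h\|^2+\big[\psi^\top GAh-(b-2a\psi)^\top Wh\big]. \tag{A.5}
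$$
Put $m=\sqrt nR_0^2+R_0\|\varepsilon\|$, which is fixed by the conditioning. We show that each of the four terms has conditional second moment at most $Cm^2$.

By (2.6), the Jacobian of $z$ with respect to $G$ has operator norm at most $CR/\sqrt n$. Its rank is at most $n+p$, so its Frobenius norm is at most $CR$. Consequently
$$
\|h\|+\|\nabla h\|\le CR,\qquad
\|\psi\|+\|\nabla\psi\|+\|b\|+\|\nabla b\|\le C\kappa\sqrt n\,R+2\|\varepsilon\| .
$$
By the product rule and (2.7), both fields satisfy $\|F\|+\|\nabla F\|\le C\kappa^3m$. Lemma 8 and $a\le\gamma/\mu$ now handle the first two terms of (A.5). The bracket is at most $C\kappa^3m$ in absolute value, by (2.3) and (2.7).

Finally, $|\Delta|\|h\|^2\le C|\Delta|\kappa^2R_0^2$. Since $|\Delta|\le Cn$, Theorem 6 and Cauchy–Schwarz give
$$
\mathbb E[\Delta^2\kappa^4\mid\varepsilon]\le Cn\,\mathbb E\big[|\Delta|\kappa^4\mid\varepsilon\big]\le Cn .
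$$
This proves (4.1). Markov's inequality gives $\xi=O_P(1)\,m$, and (4.2) follows from $R_0\le C\kappa R$. ∎

### A.3 Proof of Theorem 7

The moment assumption gives $\|\varepsilon\|\le\|\varepsilon\|_{1+q}=O_P(n^{1/(1+q)})$ and $\|\varepsilon\|_1=O_P(n)$. By (3.1) and (4.1),
$$
\mathbb E\Big[\max_k\frac{\xi_k^2}{n^2}\,\Big|\,\varepsilon\Big]\le CK\Big(\frac1n+\frac{\|\varepsilon\|^2}{n^2}\Big)=O_P\big(Kn^{-2q/(1+q)}\big)=o_P(1).
$$
The conditional Markov inequality and bounded convergence give $\max_k|\xi_k|/n=o_P(1)$.

Theorem 6 gives $\mathbb E\max_k\Delta_k^2\le CK$. For $k\in\mathcal K$, (2.3) gives $\operatorname{tr}V_k\ge n\eta/(1+\kappa^2/\mu)$. As $K=o(n)$,
$$
\tau:=\max_{k\in\mathcal K}\Big|\frac{\mathrm{df}_k}{\operatorname{tr}V_k}-a_k\Big|
=\max_{k\in\mathcal K}\frac{|\Delta_k|}{\operatorname{tr}V_k}=O_P\Big(\frac{\sqrt K}{n\eta}\Big)=o_P(1).
$$
Write $\psi_k$ for the vector $\psi_k(r_k)$. Its entries are bounded by $M$, and $\|h_k\|\le C\kappa$ by (2.7) and (3.1). Expanding the square, for all $k\in\mathcal K$,
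$$
\frac{\big|\mathrm{Crit}_k-\|r_k+a_k\psi_k\|^2\big|}n
\le\frac{2\tau}n\big|\psi_k^\top(\varepsilon-Gh_k+a_k\psi_k)\big|+\tau^2M^2
\le C\tau\Big(\frac{\|\varepsilon\|_1}n+\kappa^2+\tau\Big).
$$
The last bound does not depend on $k$ and is $o_P(1)$. This proves (5.1).

The term $\|\varepsilon\|^2$ is common to all candidates. So when $\mathcal K\neq\emptyset$, the difference $\|h_{\hat k}\|^2-\min_{k\in\mathcal K}\|h_k\|^2$ is at most twice the maximum in (5.1). The inequality $\sqrt{s+t}\le\sqrt s+\sqrt t$ then gives (5.2). ∎

### A.4 Proof of Theorem 4

We follow the leave-one-out argument of Bellec (2025, Proposition 1.1), which uses stability bounds from El Karoui (2018). We keep track of the scale, so that $\psi$ need not be bounded.

Condition on $\varepsilon$ and on all rows of $G$ except $G_i$. Let $\bar h$ be the minimizer when the $i$-th loss term is deleted, and put $s=|\psi(\varepsilon_i)|+\|\bar h\|$. Both are fixed by the conditioning, and $s>0$ almost surely. Let $Z_i=-G_i^\top\bar h/\|\bar h\|$, or $Z_i=G_{i1}$ if $\bar h=0$. This variable is conditionally $N(0,1)$, hence independent of $\varepsilon$. Set
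$$
\bar r=\varepsilon_i-G_i^\top\bar h=\varepsilon_i+\|\bar h\|Z_i .
$$

The reduced objective is $n\mu$-strongly convex. It has subgradient $0$ at $\bar h$ and subgradient $\psi_iG_i$ at $h$. Hence
$$
n\mu\|h-\bar h\|^2\le\psi_iG_i^\top(h-\bar h)=\psi(r_i)(\bar r-r_i).
$$
The right-hand side is thus nonnegative, and monotonicity of $\psi$ gives $|\psi_i|\le|\psi(\bar r)|$. Therefore
$$
\|h-\bar h\|\le\frac{\kappa|\psi_i|}{\mu\sqrt n},\qquad |\psi_i|\le s(1+|Z_i|). \tag{A.6}
$$

Apply Lemma 8 to $F=h-\bar h$ as a function of the standard normal vector $G_i$. By (2.2),
$$
\nabla F=\psi_iA-W^\top e_ih^\top,\qquad \delta F=\bar r-r_i-a\psi_i+(Wh)_i .
$$
By (2.3) and (A.6), each of $\|F\|$, $\|\nabla F\|$ and $|(Wh)_i|$ is at most $C\kappa(1+|Z_i|)s/\sqrt n$. So $\mathbb E[(\delta F)^2/s^2]\le C/n$. Using also $\big|\|h\|-\|\bar h\|\big|\le\|F\|$, we get
$$
r_i+a\psi_i=\varepsilon_i+\|h\|Z_i+O_P(n^{-1/2})\,s .
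$$
Finally, insert $|\psi_i|\le|\psi(\varepsilon_i)|+\kappa\sqrt n\|h\|$ into the first bound of (A.6). This gives $s\le C\kappa^2(|\psi(\varepsilon_i)|+\|h\|)$ and completes the proof. ∎

## Appendix B. Proof of the Stein inequality

**Proof of Lemma 8.** Suppose first that $F$ is smooth and all its derivatives have polynomial growth. Integration by parts gives $\mathbb E[\chi\,\delta F]=\mathbb E\langle\nabla\chi,F\rangle$ for every $C^1$ function $\chi$ such that $\chi$ and $\nabla\chi$ have polynomial growth. Differentiating the definition of $\delta F$ gives $\partial_k(\delta F)=(\nabla^2U\,F)_k+\delta(\partial_kF)$. Integrating by parts twice,
$$
\mathbb E(\delta F)^2=\mathbb E\sum_kF_k\,\partial_k(\delta F)
=\mathbb E\langle F,\nabla^2U\,F\rangle+\mathbb E\sum_{k,l}\partial_lF_k\,\partial_kF_l
\le L\,\mathbb E\|F\|^2+\mathbb E\|\nabla F\|^2 .
$$
For general $F$, convolve with a smooth compactly supported approximate identity. The smoothed fields and their Jacobians converge almost everywhere to $F$ and $\nabla F$, under a common polynomial bound. The inequality passes to the limit by dominated convergence. ∎

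## Appendix C. Proofs of the results on residual coordinates

**Proof of Lemma 3.** The function $f$ is $n\mu$-strongly convex, and $\psi$ is nondecreasing and 1-Lipschitz. Hence
$$
n\mu\|h-\tilde h\|^2\le(h-\tilde h)^\top(G^\top\psi-\tilde G^\top\tilde\psi),\qquad
\|\psi-\tilde\psi\|^2\le(\psi-\tilde\psi)^\top(r-\tilde r).
$$
Add these and substitute $r=\varepsilon-Gh$ and $\tilde r=\tilde\varepsilon-\tilde G\tilde h$. With $E=G-\tilde G$,
$$
n\mu\|h-\tilde h\|^2+\|\psi-\tilde\psi\|^2\le(\psi-\tilde\psi)^\top(\varepsilon-\tilde\varepsilon)+\tilde\psi^\top E(h-\tilde h)-(\psi-\tilde\psi)^\top E\tilde h .
$$
The left-hand side is at least $n\min(\mu,1)\|z-\tilde z\|^2$. By Cauchy–Schwarz, the right-hand side is at most $\sqrt n\,\|z-\tilde z\|\big(\|\varepsilon-\tilde\varepsilon\|+\|E\|_{op}\|\tilde z\|\big)$. ∎

**Proof of Theorem 1 and Proposition 2.** *The coordinates.* Consider the locally Lipschitz map
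$$
\Phi(r,G)=\big(r+G\,S(G^\top\psi(r)),\ G\big).
$$
The conditions (2.1) are necessary and sufficient for optimality, and the minimizer is unique. So $\Phi(r,G)=(\varepsilon,G)$ holds exactly when $r$ is the residual for the data $(\varepsilon,G)$. Thus $\Phi$ is a bijection of $\mathbb R^n\times\mathbb R^{n\times p}$.

Let $\mathcal N$ be the set of $(r,G)$ such that $r=0$, or $\psi$ is not differentiable at some $r_i$, or $S$ is not differentiable at $G^\top\psi(r)$. For $r\ne0$ we have $\psi(r)\neq0$, because $0$ is the only minimizer of $\rho$. The linear map $G\mapsto G^\top\psi(r)$ is then onto $\mathbb R^p$, so preimages of null sets are null. By the theorems of Rademacher and Fubini, $\mathcal N$ is null. Hence $\Phi(\mathcal N)$ is null.

*The matrices.* The matrix $B$ is either zero or a Hessian of $f^*$. It is therefore symmetric, with $0\preceq B\preceq I_p/(n\mu)$. Also $0\preceq D\preceq I_n$. For any such $B,D$ and any $G$, put $T=D^{1/2}GB^{1/2}$. Then $J=\det(I+T^\top T)\ge1$, so $A$ is well defined, and
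$$
\begin{aligned}
A&=B^{1/2}(I+T^\top T)^{-1}B^{1/2},& W&=D^{1/2}T(I+T^\top T)^{-1}B^{1/2},\\
D-DGAG^\top D&=D^{1/2}(I+TT^\top)^{-1}D^{1/2},\qquad& \langle G,W\rangle&=\operatorname{tr}\big[I_n-(I+TT^\top)^{-1}\big].
\end{aligned} \tag{C.1}
$$
The bounds (2.3) for these four expressions follow from $\|T(I+T^\top T)^{-1}\|_{op}\le1$ and $\|T\|_{op}^2\le\kappa^2/\mu$.

*The derivatives.* By Lemma 3 and Rademacher's theorem, $h$ is differentiable at almost every $(\varepsilon,G)$. At such a point outside $\Phi(\mathcal N)$, the ordinary chain rule applies to (2.1):
$$
dh=B(dG^\top\psi+G^\top d\psi),\qquad d\psi=D(d\varepsilon-dG\,h-G\,dh).
$$
Solving this linear system gives (2.2), with $V=D-DGAG^\top D$. In particular $X\,\partial\hat\beta/\partial y=GW^\top$, which identifies $\mathrm{df}$ and $V$ in (1.2). This proves Theorem 1.

*The density.* Outside $\mathcal N$, the Jacobian of $\Phi$ is block triangular, with determinant $\det(I_n+GBG^\top D)=J$. The pair $(\varepsilon,G)$ has density proportional to $\pi(\varepsilon)e^{-\|G\|^2/2}$. The change of variables $(\varepsilon,G)=\Phi(r,G)$ gives (2.5), which proves Proposition 2. ∎
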